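# A short proof that few harmonic functions vanish on a generic quadratic cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greilhuber proved that in dimension $d\ge3$ the harmonic functions vanishing on a generic harmonic quadratic cone form a two-dimensional space. We give a short proof of the full theorem. For $d=3$, we perturb the circular cone to second order, and a sign consideration leaves only the two known solutions. The induction on $d$ is a computation at a single point.

## 1. Introduction

Let
$$\mathcal A^d=\Big\{a\in(\mathbb R\setminus\{0\})^d:\ \sum_j \frac1{a_j}=0\Big\},\qquad 
\mathcal C_a=\Big\{x\in\mathbb R^d:\ \sum_j \frac{x_j^2}{a_j}=0\Big\}.$$

**Theorem** (Greilhuber [4, Theorem 1]). *Let $d\ge3$. There is a countable intersection $\mathcal S$ of nonempty Zariski-open subsets of $\mathcal A^d$ with the following property. For $a\in\mathcal S$, every real harmonic function on a connected neighbourhood of the origin that vanishes on $\mathcal C_a$ has the form*
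$$\Big(\frac{x_1^2}{a_1}+\dots+\frac{x_d^2}{a_d}\Big)(A+B\,x_1\cdots x_d),\qquad A,B\in\mathbb R .$$

**Previous work.** Agranovsky and Krasnov [1] characterized the quadratic divisors of harmonic polynomials. They conjectured that, for some quadratic cone, the space of harmonic functions vanishing on it has finite nonzero dimension.

For the circular cone $x_1^2+x_2^2=2x_3^2$, the question is which associated Legendre functions vanish at $1/\sqrt3$. Mangoubi and Weller Weiser [5], and recently Nguyen-Dang [6], obtained arithmetic restrictions, but not a classification. For noncircular cones in $\mathbb R^3$, the conclusion of the Theorem is proved in [5] under the extra hypothesis that the quotient by the quadratic form is itself harmonic.

The only earlier proof of the Theorem that I know of is Greilhuber's. It uses the basis of sphero-conal harmonics, and continues the solutions of Niven's equations analytically to both ends of a family of cones. One end gives a Pell-type equation. Its infinitely many unwanted solutions are excluded at the other end, by a WKB approximation with explicit error bounds and a numerical comparison.

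**What is new.** The proof below uses none of these tools and contains no estimates. Beyond linear algebra and calculus, it needs only the standard basis of spherical harmonics on $S^2$ and its two ladder relations. The main observation is that we need not know which harmonic polynomials vanish on the circular cone: only two of them can survive a perturbation of the cone to second order.

Section 2 is the standard reduction used in [1, 2, 4], included with proofs. The family of cones in Section 3 and the degeneration $a_d\to\infty$ in Section 4 also occur in [4], but the arguments applied to them are new. Expanding a boundary condition in a small parameter is a classical device, going back to Rayleigh's treatment of nearly circular membranes [8].

## 2. Reduction to determinants

Let $H_d=\{\lambda\in\mathbb R^d:\sum_j\lambda_j=0\}$. For $\lambda\in H_d$ and a polynomial $r$, put
$$q_\lambda=\sum_j\lambda_jx_j^2,\qquad T_\lambda r=\Delta(q_\lambda r).$$
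The space of real polynomials is the direct sum of the finite-dimensional *blocks*
$$W_{\epsilon,n}=\{x^\epsilon F(x_1^2,\dots,x_d^2):\ F\text{ homogeneous of degree }n\},\qquad \epsilon\in\{0,1\}^d,\ n\ge0,$$
where $x^\epsilon=\prod_j x_j^{\epsilon_j}$. The operator $T_\lambda$ preserves each block $W$, and $D_W(\lambda)=\det(T_\lambda|_W)$ is a polynomial in $\lambda$.

Call $W$ *singular* if $D_W$ vanishes identically on $H_d$. Permuting the coordinates takes singular blocks to singular blocks. The blocks $\mathbb R\cdot1$ and $\mathbb R\cdot x_1\cdots x_d$ are singular, because
$$T_\lambda1=2\sum_j\lambda_j=0,\qquad T_\lambda(x_1\cdots x_d)=6\Big(\sum_j\lambda_j\Big)x_1\cdots x_d=0 .$$

**Proposition.** *For $d\ge3$, these are the only singular blocks.*

Call $\lambda\in H_d$ *good* if all $\lambda_j\neq0$ and $D_W(\lambda)\ne0$ for every block $W$ other than these two. For good $\lambda$,
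$$\ker T_\lambda=\operatorname{span}(1,\ x_1\cdots x_d).\tag{1}$$
The zero set of a nonzero polynomial has measure zero, and there are countably many blocks. So the Proposition in dimension $d$ implies that almost every $\lambda\in H_d$ is good.

*Proof of the Theorem from the Proposition.* Let $\mathcal S$ be the set of $a\in\mathcal A^d$ for which $\lambda=(1/a_1,\dots,1/a_d)$ is good. This set is nonempty. Clearing denominators shows that each condition $D_W(\lambda)\neq0$ is Zariski-open in $a$. Thus $\mathcal S$ has the required form.

Let $a\in\mathcal S$, and let $v$ be harmonic near $0$ and vanish on $\mathcal C_a$. Expand $v=\sum_N v_N$ into homogeneous harmonic polynomials. For $x\in\mathcal C_a$ and small $t$, we have $\sum_N t^Nv_N(x)=0$. Hence every $v_N$ vanishes on $\mathcal C_a$.

Write $x=(x',x_d)$, and divide by $q_\lambda$ as a polynomial in $x_d$:
$$v_N=q_\lambda r+\alpha(x')+\beta(x')x_d .$$
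The equation $q_\lambda(x',x_d)=0$ has the roots $x_d=\pm1$ at $x'=(1,\dots,1)$, so it has two distinct real roots for all nearby $x'$. Therefore the polynomials $\alpha$ and $\beta$ vanish on an open set, and so are zero. Now $T_\lambda r=0$, and (1) gives the stated formula for $v$ near $0$. By analyticity it holds on the whole neighbourhood. ∎

We use singularity only through the following fact.

**Lemma 1.** *Let $W$ be singular, and let $t\mapsto\lambda(t)\in H_d$ be affine. Then there is a polynomial $r(t)=r_0+tr_1+\cdots$ with coefficients in $W$ such that $r_0\ne0$ and $q_{\lambda(t)}r(t)$ is harmonic for all $t$.*

*Proof.* The matrix of $T_{\lambda(t)}|_W$ has entries in $\mathbb R[t]$ and determinant zero. Take a nonzero kernel vector over $\mathbb R(t)$, clear denominators, and divide by the largest possible power of $t$. ∎

## 3. The Proposition for $d=3$

Let $W_{\epsilon,n}$ be singular. Two of the three $\epsilon_j$ are equal, so we may assume $\epsilon_1=\epsilon_2$. Put
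$$N=2n+\epsilon_1+\epsilon_2+\epsilon_3+2,\qquad \Lambda=N(N+1).$$
Apply Lemma 1 with $\lambda(t)=(-\tfrac12-2t,\ -\tfrac12+2t,\ 1)$, and write
$$q_{\lambda(t)}r(t)=u_0+tu_1+t^2u_2+\cdots .$$
Each $u_j$ is a homogeneous harmonic polynomial of degree $N$, and $u_0\neq0$.

### Step 1. Expansion to second order

Restrict to the hemisphere $x=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta)$, $0<\theta<\pi/2$. We use the coordinate $s=\cot^2\theta$, and in this section a prime denotes $\partial_s$. Since $\partial_\theta=-2\sqrt s\,(1+s)\partial_s$, the equation $\Delta_{S^2}u+\Lambda u=0$ satisfied by the $u_j$ reads
$$4s(1+s)^2u''+2(1+s)(1+2s)u'+(1+s)\partial_\phi^2u+\Lambda u=0.\tag2$$
In these coordinates
$$q_{\lambda(t)}=\sin^2\theta\,\big(s-\tfrac12-th\big),\qquad h=e^{2i\phi}+e^{-2i\phi}.$$
Hence $\sum_jt^ju_j(\tfrac12+th,\phi)=0$ for small $t$. The coefficients of $1$, $t$ and $t^2$ give three identities on the circle $\Gamma=\{s=\frac12\}$:
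$$u_0=0,\qquad u_1+hu_0'=0,\qquad u_2+hu_1'+\tfrac12h^2u_0''=0 .$$
Since $u_0$ vanishes on $\Gamma$, equation (2) gives $u_0''=-\frac43u_0'$ there. So $\frac12h^2u_0''=\frac23hu_1$, and we obtain
$$u_1=-hu_0',\qquad 3u_2+h\,(3u_1'+2u_1)=0\qquad\text{on }\Gamma.\tag3$$

### Step 2. The operator $3\partial_s+2$ on the relevant modes

We recall the standard facts about the associated Legendre functions [7, Chapter 14]. With $p(z)=(z^2-1)^N/(2^NN!)$, let
$$f_m=P_N^m(\cos\theta)=(-\sin\theta)^m\,p^{(N+m)}(\cos\theta),\qquad m\ge-N.$$
Thus $f_m\equiv0$ for $m>N$. The functions $f_me^{im\phi}$, $|m|\le N$, form a basis of the spherical harmonics of degree $N$. For $|m|\le N$, the zeros of $f_m$ in $0<\theta<\pi$ are simple, and $f_{-m}$ is a nonzero multiple of $f_m$. The ladder relations are
$$\partial_\theta f_m=m\cot\theta\,f_m+f_{m+1}\qquad(m\ge-N),\tag4$$
$$\partial_\theta f_m=-m\cot\theta\,f_m-\big(\Lambda-m(m-1)\big)f_{m-1}\qquad(m>-N).\tag5$$

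Let $Z$ be the set of even integers $m$ with $|m|\le N$ for which $f_m$ vanishes on $\Gamma$. When $f_k$ does not vanish on $\Gamma$, put
$$\sigma_k=\frac{3f_k'+2f_k}{f_k}\bigg|_\Gamma .$$

**Lemma 2.** *For either choice of sign, if $k\pm2\in Z$, then $|k|\le N$, $f_k\ne0$ on $\Gamma$, and*
$$(1\pm k)\,\sigma_k=\Lambda+2-2k^2 .\tag6$$

*Proof.* By the symmetry $k\mapsto-k$, it suffices to treat $k-2\in Z$. Evaluate everything on $\Gamma$, where $c=\cot\theta$ satisfies $2c^2=1$ and $\partial_\theta=-3c\,\partial_s$.

The zero of $f_{k-2}$ is simple, so $f_{k-1}\ne0$ by (4). Comparing (4) and (5) at $m=k-1$ gives
$$f_k=-2c(k-1)f_{k-1}.$$
This is nonzero because $k$ is even. In particular $k\le N$. Substituting $f_{k-1}=-cf_k/(k-1)$ into (5) at $m=k$ gives
$$-3cf_k'=c\Big(\frac{\Lambda}{k-1}-2k\Big)f_k .$$
Hence $\sigma_k=2(1+k)+\Lambda/(1-k)$, which is (6). ∎

### Step 3. One Fourier coefficient

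Write $u_0=\sum_m\gamma_mf_me^{im\phi}$. Since $\epsilon_1=\epsilon_2$, the function $u_0$ is invariant under $\phi\mapsto\phi+\pi$, so only even $m$ occur. Since $u_0$ vanishes on $\Gamma$, only $m\in Z$ occur. Thus
$$u_0'|_\Gamma=\sum_m b_me^{im\phi},\qquad b_m=0\ \text{ for } m\notin Z.$$
The $b_m$ are not all zero, because $u_0\ne0$ and the zeros of the $f_m$ are simple. The parity of $u_0$ in $x_2$ gives $b_{-m}=(-1)^{\epsilon_2}b_m$.

Let $m\ge0$ be the largest index with $b_m\neq0$. We take the coefficient of $e^{im\phi}$ in the second equation of (3). The term $u_2$ contributes nothing, since $f_m$ vanishes on $\Gamma$. For $k=m\pm2$, the number $\sigma_k$ is defined by Lemma 2, and the $k$-th coefficient of $3u_1'+2u_1$ is $\sigma_k$ times that of $u_1$. By the first equation of (3), the $k$-th coefficient of $u_1$ is $-(b_{k-2}+b_{k+2})$. Since $b_{m+4}=0$, we get
$$(\sigma_{m+2}+\sigma_{m-2})\,b_m+\sigma_{m-2}\,b_{m-4}=0,\tag7$$
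where, by (6),
$$\sigma_{m+2}=6+2m-\frac{\Lambda}{m+1},\qquad \sigma_{m-2}=6-2m+\frac{\Lambda}{m-1}.$$

**Case $m\neq2$.** The last term of (7) vanishes. Indeed, if $b_{m-4}\ne0$, then (6) holds with both signs for $k=m-2\neq0$, and subtracting gives $\sigma_{m-2}=0$. So (7) becomes
$$12+\frac{2\Lambda}{m^2-1}=0 .$$
The left side is positive for $m\ge4$. Hence $m=0$ and $\Lambda=6$. Then $N=2$, and the block is $\mathbb R\cdot1$.

**Case $m=2$.** Here $\sigma_4=10-\Lambda/3$, $\sigma_0=2+\Lambda$ and $b_{-2}=(-1)^{\epsilon_2}b_2$. If $\epsilon_2=0$, then (7) gives $0=\sigma_4+2\sigma_0=14+5\Lambda/3$, which is impossible. So $\epsilon_1=\epsilon_2=1$, and (7) gives $\sigma_4=0$. Then $\Lambda=30$ and $N=5$. The block consists of cubics that are odd in both $x_1$ and $x_2$, so it is $\mathbb R\cdot x_1x_2x_3$. ∎

## 4. The Proposition for $d\geq4$

Assume the Proposition in dimension $d-1$, and choose a good $\mu\in H_{d-1}$. Let $W_{\epsilon,n}$ be a singular block in dimension $d$. Apply Lemma 1 with
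$$\lambda(t)=(\mu_1-t,\ \mu_2,\ \dots,\ \mu_{d-1},\ t).$$
Write $r(t)=x^\epsilon F_t(y)$, where $y_j=x_j^2$, and let $e=(0,\dots,0,1)$.

Let $g(x_1,\dots,x_{d-1})\neq0$ be the coefficient of the highest power of $x_d$ in $r_0$. The form $q_{\lambda(0)}=q_\mu$ does not involve $x_d$. So taking the coefficient of that power in $\Delta(q_\mu r_0)=0$ gives $T_\mu g=0$. By (1), the homogeneous polynomial $g$ is a constant multiple of $1$ or of $x_1\cdots x_{d-1}$. This has two consequences.

* The monomial $y_d^n$ occurs in $F_0$. That is, $F_0(e)\ne0$.
* We have $\epsilon_1=\dots=\epsilon_{d-1}$. This holds for every singular block, so permuting coordinates also gives $\epsilon_2=\dots=\epsilon_d$. Thus all $\epsilon_j$ are equal.

It remains to show that $n=0$. Put $\kappa=\epsilon_1+\frac12$ and $\partial_j=\partial/\partial y_j$. The chain rule gives
$$\Delta\big(x^\epsilon G(y)\big)=4x^\epsilon\,MG(y),\qquad M=\sum_{j=1}^d\big(y_j\partial_j^2+\kappa\,\partial_j\big).$$
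Take $G=\big(\sum_j\lambda_j(t)y_j\big)F_t$, for which $MG=0$. By the product rule and $\sum_j\lambda_j(t)=0$,
$$\sum_{j=1}^d\lambda_j(t)\,y_j\,\big(MF_t+2\partial_jF_t\big)=0.\tag8$$

It follows that
$$MF_0(e)+2\,\partial_jF_0(e)=0\qquad(1\le j\le d).\tag9$$
For $j=d$, evaluate (8) at $e$, divide by $t$, and let $t\to0$. For $j<d$, set $t=0$ in (8), apply $\partial_j$, evaluate at $e$, and divide by $\mu_j\neq0$.

By (9), all the $\partial_jF_0(e)$ are equal. By homogeneity, $\partial_dF_0(e)=nF_0(e)$ and $\partial_d^2F_0(e)=n(n-1)F_0(e)$. So (9) reads
$$0=\big(n(n-1)+d\kappa n+2n\big)F_0(e)=n\,(n+1+d\kappa)\,F_0(e).$$
Hence $n=0$. This proves the Proposition, and with it the Theorem. ∎

## 5. Remark on variable coefficients

Greilhuber's extension to elliptic operators [4, Theorem 2] is a consequence of the Theorem. For completeness, here is a short form of the deduction.

Let $L$ be a second-order elliptic operator with smooth real coefficients, written in linear coordinates in which its principal part at $0$ is $\Delta$. Suppose that $Lu=0$ and $u=q_\lambda+O(|x|^3)$, with $\lambda$ good. Then the germs at $0$ of solutions of $Lv=0$ that vanish on $u^{-1}(0)$ form a space of dimension at most two.

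Indeed, by Aronszajn's theorem [3], a nonzero solution germ $v$ cannot vanish to infinite order. Its lowest nonzero homogeneous Taylor term $v_*$ is harmonic. By the Morse lemma, a local diffeomorphism tangent to the identity carries $q_\lambda^{-1}(0)$ to $u^{-1}(0)$. So if $v$ vanishes on $u^{-1}(0)$, then $v_*$ vanishes on $q_\lambda^{-1}(0)$. By the Theorem, $v_*$ is a nonzero constant multiple of $q_\lambda$ or of $x_1\cdots x_d\,q_\lambda$. Hence the linear map sending $v$ to its Taylor coefficients of $x_1^2$ and $x_1^3x_2\cdots x_d$ is injective.
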